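\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{A finite leading-power amplitude for the exclusive photoproduction of a
$\pi^0\gamma$ pair: the Glauber contribution and a helicity-flip sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collinear factorization is known to fail for $\gamma N\to\pi^0\gamma N'$ at
large $\pi^0\gamma$ invariant mass: a trapped Glauber gluon contributes at
leading power, and the convolution with the gluon generalized parton
distribution (GPD) diverges. We compute the missing Glauber contribution and
obtain a \emph{finite} leading-power amplitude for all helicities. We work at
lowest order in the radiation from the quark line and to all orders in the
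gluon field of the nucleon. The Glauber term factorizes into a quark Compton
amplitude and a Wilson loop with one field-strength insertion. Its ultraviolet
divergence cancels the collinear divergence exactly. The remainder is a
logarithm with a known coefficient and one new constant per helicity amplitude,
independent of the hard scale and of the scattering angle. The Glauber region
also flips the photon helicity in a channel where the collinear coefficient
function vanishes identically. After azimuthal averaging, this flip amplitude
is fixed entirely by the gluon GPDs at $x=\xi$ and the endpoint slope of the
pion distribution amplitude. Regulating the process by a photon virtuality
would give twice this value.
\end{abstract}

\maketitle

\section{Introduction}

The photoproduction of a photon-meson pair with large invariant mass probes the
$x$ dependence of generalized parton distributions (GPDs)
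\cite{GammaMeson,QiuYu}. Its standard description is a convolution of a hard
coefficient with a GPD and a meson distribution amplitude (DA). Nabeebaccus,
Sch\"onleber, Szymanowski and Wallon showed that this description fails for a
$\pi^0\gamma$ pair \cite{NSSW,NSSWletter}. In the two-gluon channel, one gluon
is trapped in the Glauber region while one quark of the pion is soft. This
region is of leading power, and the collinear convolution diverges at leading
order.

Those works locate the region and count its power, but do not evaluate it. The
gluon channel was accordingly left out of a later study of $\pi^0\gamma$
production \cite{Crnkovic}, and the same divergence was found in di-meson
production \cite{Dimeson}. A recent review \cite{Review} lists as open the
question of whether a modified factorization formula can restore predictive
power. The closest precedent is pion dissociation into two jets, where Braun,
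Ivanov, Sch\"afer and Szymanowski isolated an analogous divergent pole term and
assumed that it is tamed \cite{Braun}.

In this paper we derive such a modified formula, at the order at which the
breakdown was found. There are three results.
\begin{enumerate}
\item The sum of the collinear and Glauber regions is finite and is given by
Eq.~\eqref{eq:main}. The new nonperturbative input has a gauge-invariant
definition and does not depend on the hard kinematics.
\item The Glauber region generates a photon helicity-flip amplitude of which
the collinear calculation shows no trace, not even a divergence. Its azimuthal
average obeys the sum rule \eqref{eq:sumrule}, which contains no new input.
\item A photon virtuality $Q_\gamma^2$ removes the new input once
$Q_\gamma^2\gg\Lambda p_T$, where $\Lambda$ is a hadronic scale and $p_T$ is
the transverse momentum of the pion. The amplitude is then given by
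Eq.~\eqref{eq:virtual}. Its flip part does not tend to the photoproduction
value.
\end{enumerate}
These are leading-power results for the class of graphs and under the
assumptions stated in Sec.~\ref{sec:setup}. We do not claim an all-order
factorization theorem. In particular, evolution and Sudakov logarithms are not
included.

Several tools are taken from earlier work. We use light-front perturbation
theory in an external field \cite{BKS}, with Glauber exchange represented by a
transverse gauge link \cite{BJY}. Our operator belongs to the family of
dipole-type gluon distributions \cite{Dominguez,BMT}. The cancellation of an
endpoint divergence against a soft-quark term is familiar from Ref.~\cite{Liu}.
The collinear tree amplitudes are related by crossing to those of
Refs.~\cite{BaierGrozin,Crnkovic}, and their unpolarized projection appears in
Ref.~\cite{NSSW}. We rederive them because we need every helicity, with its
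$i\epsilon$ prescription.

Section~\ref{sec:setup} fixes the kinematics and the framework.
Sections~\ref{sec:coll} and \ref{sec:glauber} treat the collinear and Glauber
regions, which are combined in Sec.~\ref{sec:sum}. Section~\ref{sec:flip}
contains the sum rule and Sec.~\ref{sec:examples} two explicit examples. We
conclude in Sec.~\ref{sec:concl}. The tree amplitudes are computed in
App.~\ref{app:tree} and the Glauber integral in App.~\ref{app:int}.

\section{Kinematics and framework}
\label{sec:setup}

\subsection{Kinematics and frame choice}

The process is
\begin{equation}
\gamma(q)+N(p_N)\to\gamma(q')+\pi^0(p)+N'(p_{N'}).
\end{equation}
We set $P=(p_N+p_{N'})/2$, $\Delta=p_{N'}-p_N$, $t=\Delta^2$ and
$\xi=-\Delta^+/2P^+$. For any fraction $v$ we write $\bar v=1-v$. The nucleon
moves in the plus direction and the incoming photon in the minus direction. At
leading power, $-\Delta$ is a lightlike vector $r$ with $r^+=2\xi P^+$, and
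\begin{equation}
p=\bar\alpha q+\alpha r+p_\perp,\qquad
q'=\alpha q+\bar\alpha r-p_\perp,\qquad
s=2q\cdot r,\qquad p_T^2=\alpha\bar\alpha s .
\end{equation}
Thus $s$ is the squared mass of the pair and $\alpha=-(q-p)^2/s$. We take
$Q=\sqrt s\sim P^+\sim q^-$ and $\lambda=\Lambda/Q\to0$ at fixed $\alpha$,
$\xi$ and $t$.

Boldface denotes Euclidean transverse vectors. Let $\varepsilon_\pm$ be the
transverse polarization vectors of an incoming gluon along $r$, with the phases
of App.~\ref{app:tree}. For a transverse vector
$V=V_+\varepsilon_++V_-\varepsilon_-$ we use the complex coordinate
\begin{equation}
\check V=-\sqrt2\,V_+,\qquad \check V^*=-\sqrt2\,V_-,\qquad
\text{so that}\quad \check p=p_T .
\end{equation}

We take the incoming photon to have helicity $-$, and call the helicity of the
outgoing photon $h$. So $h=-$ is the non-flip and $h=+$ the flip amplitude.
Reflection in the scattering plane gives the other two amplitudes. It reverses
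all photon and gluon helicities, conjugates the complex coordinates, and
supplies a minus sign for the pion.

\subsection{Graphs and gauge choice}

We consider all graphs in which one massless quark line carries both photons,
ends on the $q\bar q$ wave function of the pion, and exchanges \emph{any number}
of gluons with the subgraph collinear to the nucleon. This class contains the
two-loop example of Ref.~\cite{NSSW} and its partners under the Ward
identities.

The exchanged gluons act as a background field, with
$D_\mu=\partial_\mu-igA_\mu$. Their minus momenta and $A^-$ are
$O(\lambda^2Q)$ and are dropped. The field strength is concentrated in a slab
$|x^-|\lesssim1/P^+$. We choose
\begin{equation}
A^+=0,\qquad \bm A(x^-\to+\infty)=0 .
\label{eq:gauge}
\end{equation}
Then $g\bm A\sim\Lambda$ vanishes after the slab and is a pure gauge before it.

Write $G^{+\mu}_\perp=\sum_hG_h\varepsilon_h^\mu$. The gluon GPDs in the
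helicity basis are
\begin{equation}
F_{h_1,h_2}(y)=\frac1{P^+}\int\frac{dx^-}{2\pi}\,e^{iyr^+x^-}
\langle N'|G^a_{h_1}(x^-)\,G^a_{h_2}(0)|N\rangle=F_{h_2,h_1}(\bar y),
\qquad y=\frac{\xi+x}{2\xi}.
\label{eq:GPD}
\end{equation}
The two gluons bring in momenta $yr$ and $\bar yr$, so the breakpoints
$x=\mp\xi$ are $y=0,1$. In terms of the standard unpolarized and polarized
matrix elements $F^g$ and $\tilde F^g$ \cite{Diehl},
\begin{equation}
F_{\mp,\pm}(0)=\tfrac12\big[F^g\pm\tilde F^g\big](\xi,\xi,t).
\end{equation}
The entries $F_{\pm,\pm}$ are the gluon transversity matrix elements. Since
$A_h(x^-)=-\int_{x^-}^\infty G_h$, the boundary condition \eqref{eq:gauge}
fixes the poles of the gauge field:
\begin{equation}
\langle N'|\tr A_{h_1}(x^-)A_{h_2}(0)|N\rangle
=-\frac1{4\xi}\int dy\,
\frac{e^{-iyr^+x^-}F_{h_1,h_2}(y)}{(y-i\epsilon)(\bar y-i\epsilon)} .
\label{eq:AA}
\end{equation}

Let $\phi(z,b)=\phi(\bar z,b)$ be the light-front wave function of the pion for
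opposite quark helicities, at transverse separation $b$. Here $z$ is the
antiquark fraction and $\phi(z,0)=\phi(z)$ is the DA. Up to a constant phase,
the amplitude of the gluon channel is
\begin{equation}
\mathcal M_h=\frac{e^2g^2f_\pi}{6\sqrt2\,N_c\,\xi s}\,\T_h,\qquad
\T_h=\int_0^1dz\,J_h(z),
\label{eq:norm}
\end{equation}
with $f_\pi=131$~MeV. The integrand $J_h$ is $\xi s/g^2$ times the color-traced
spinor chain for a quark of negative helicity, folded with $\phi$ and with the
nucleon matrix element. A chain with $m$ vertices is built from
$\slashed\varepsilon$, $g\slashed A$ and
$\mathsf S(k)=\slashed k/(k^2+i\epsilon)$, and carries a sign $(-1)^m$. The
other quark helicity gives the charge-conjugate expression. We include it by a
factor of 2 in Eq.~\eqref{eq:norm} and by keeping the $C$-even part of the
gluon operator.

\subsection{Assumptions on the long-distance input}

We make three assumptions of parton-model type. Throughout, $0<\eta<1$ denotes
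an exponent whose value may change from one estimate to the next.
\begin{enumerate}
\item[(i)] Field-strength correlators decay at least like
$|P^+x^-|^{-1-\eta}$. Hence $F(y)$ is H\"older continuous. It need not vanish
or be analytic at the breakpoints.
\item[(ii)] The pion wave function vanishes linearly at the endpoint:
$\phi(z,b)=z\,\phi'(0)\,[\chi(b)+O(z^\eta)]$, with $\chi$ bounded and
$\chi(b)=1+O(b^\eta)$.
\item[(iii)] The correlator defined in Eq.~\eqref{eq:S} approaches its
short-distance limit, and decays at large distance, in the sense of
Eq.~\eqref{eq:cond}.
\end{enumerate}
Perturbative tails at large transverse momentum violate such conditions by
logarithms. They carry an extra $\alpha_s$ and belong to the radiative
corrections, which we omit.

\section{The collinear region}
\label{sec:coll}

\subsection{Range of validity}

We order the vertices in $x^-$. Minus momenta are conserved and positive, so
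there are only three histories:
\begin{enumerate}
\item[(a)] the photon splits into $q\bar q$, and the quark then emits the
outgoing photon;
\item[(b)] the photon splits, and the antiquark emits;
\item[(c)] the transition $\gamma\to q\bar q\gamma$ is instantaneous.
\end{enumerate}
Outside the slab the field is a pure gauge, and the time integrals give free
energy denominators. For (a) these are $y_0r^+$, $(1-y_0)r^+$ and $r^+$, where
\begin{equation}
y_0=\frac{\alpha z}{1-\bar\alpha z},\qquad
1-y_0=\frac{\bar z}{1-\bar\alpha z}.
\end{equation}
For (b) one exchanges $z$ and $\bar z$. For (c) only $r^+$ occurs.

The process therefore lasts for a time of at most $O(1/z\bar zQ)$, which also
bounds the transverse size of the pair. For $z,\bar z\gg\lambda$ this size is
much smaller than $1/\Lambda$. We may then put all fields at one transverse
position, set $b=0$ in the pion, and keep the two field insertions that the
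color trace requires. This is the collinear approximation $J^C_h$. Its
expansion parameter is $\lambda/(z\bar z)$.

\subsection{Helicity amplitudes}

Appendix~\ref{app:tree} reduces the 24 tree graphs to two short expressions. We
combine them with Eq.~\eqref{eq:AA} and use the symmetry of the DA to reflect
the terms that are integrable at the endpoints. The result is
\begin{equation}
J_h^C(z)=\frac{\phi(z)}{z\bar z}\int dy\,
\frac{\kappa_h(y)\,F_{+,h}(y)}
{(y-i\epsilon)(\bar y-i\epsilon)\,[D(y,z)+i\epsilon]},
\label{eq:JC}
\end{equation}
where
\begin{equation}
D(y,z)=y\bar z-\alpha z\bar y=(1-\bar\alpha z)(y-y_0),\qquad
\kappa_-(y)=\frac1{\bar\alpha}-y,\qquad \kappa_+(y)=1 .
\label{eq:D}
\end{equation}
Note that the flip amplitude contains gluon transversity only. The coefficient
of $F^g$ and $\tilde F^g$ in it vanishes for all $y$ and $z$.

\subsection{Isolating the pinch}

As $z\to0$, the poles at $y=i\epsilon$ and $y=y_0-i\epsilon$ pinch the contour.
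Following Ref.~\cite{Braun}, we move one of them across it, using
$1/(y-i\epsilon)=1/(y+i\epsilon)+2\pi i\,\delta(y)$:
\begin{equation}
J^C_h(z)=J_h^{\rm reg}(z)
-\frac{2\pi i\,\kappa_h(0)}{\alpha}\,F_{+,h}(0)\,\frac{\phi(z)}{z^2\bar z}.
\label{eq:split}
\end{equation}
The first term integrates to
\begin{equation}
\T^{\rm reg}_h=\int_0^1dz\,\frac{\phi(z)}{z\bar z}\int dy\,
\frac{\kappa_h(y)\,F_{+,h}(y)}
{(y+i\epsilon)(\bar y-i\epsilon)\,[D(y,z)+i\epsilon]} .
\label{eq:Treg}
\end{equation}
To see that this converges, let
$C(w)=\int dy\,\kappa_hF_{+,h}/(y-w+i\epsilon)$. By the Plemelj--Privalov
theorem \cite{Musk}, this boundary value of a Cauchy integral is H\"older
continuous, because its density is H\"older continuous and has compact support.
All three poles now lie below the contour, so the $y$ integral equals
\begin{equation}
\frac1{1-\bar\alpha z}
\left[\frac{C(y_0)-C(0)}{y_0}-\frac{C(1)-C(y_0)}{1-y_0}\right]
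=O\big((z\bar z)^{\eta-1}\big).
\end{equation}
The second term of Eq.~\eqref{eq:split} therefore contains the whole divergence
found in Ref.~\cite{NSSW}.

\section{The Glauber region}
\label{sec:glauber}

We now expand in $z\ll1$ \emph{without} expanding in $\lambda/z$. For
$z\sim\lambda$ the antiquark is soft, and the gluons that reach it have momenta
$l\sim(\lambda,\lambda^2,\lambda)Q$. This is the region of Ref.~\cite{NSSW}.

\subsection{Power counting}
\label{sec:pc}

In history (a), the splitting takes a time $1/(y_0r^+)\sim1/(zQ)$. It therefore
happens long before the slab, in the pure-gauge field. Afterwards the two
partons evolve independently.

The antiquark has momentum $k$ with $k^-=zp^-$. Its Hamiltonian is
$[\bm\sigma\cdot(\bm k-g\bm A)]^2/2k^-$. Across the slab it acquires a phase of
order $z+\lambda^2/z$, so its wave function is unchanged for
$\lambda^2\ll z\ll1$.

For the quark, the integrand in the emission time oscillates with frequency
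$r^+$. The integral receives contributions only from the slab and from its lower
limit. The first is the Compton amplitude $qg\to q\gamma$, multiplied by the
Fourier component of $gA$ at $r^+$. The second passes the oscillation on to the
splitting vertex and so confines the splitting to the slab.

For $z\gtrsim\lambda$ the leading chain has three factors. The splitting gives
$1/(zQ)$ and the Compton scattering gives $\Lambda$. The color trace needs the
pure-gauge field across a pair of size $1/(zQ)$, which gives $\Lambda/(zQ)$. The
product is $\lambda^2/z^2$. All other contributions are smaller:
\begin{itemize}
\item Splitting inside the slab shortens the time integral by a factor $z$.
\item A further field insertion inside the slab costs $\Lambda/Q$ instead of
$\Lambda/(zQ)$.
\item In (b) the splitting is hard. The two fields give $\Lambda^2/Q$ and the
late emission gives at most $1/(zQ)$, for a total of $\lambda^2/z$.
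\item History (c) has no small denominator and gives $\lambda^2$.
\end{itemize}
The relative corrections are thus $O(z)$, or $O(z^\eta)$ with the tails allowed
by (i) and (ii). For $z\lesssim\lambda$, transverse momenta saturate at
$\Lambda$, and the factor $z\,dz$ from the pion suppresses $z\ll\lambda$. This
includes the ultrasoft range $z\lesssim\lambda^2$, in agreement with
Ref.~\cite{NSSW}.

At the opposite endpoint, $z\to1$, the energetic parton has helicity opposite to
that of the photon. The splitting is then suppressed by $\bar z$
(App.~\ref{app:tree}), so no leading term arises there.

\subsection{The amplitude}

The two perturbative factors are computed in App.~\ref{app:tree}. The splitting
gives $\sqrt{2\bar\alpha}/\check k$, and the Compton amplitude is
\begin{equation}
\mathcal H_h=2\sqrt{\bar\alpha}\;\kappa_h(0).
\end{equation}
In the Compton scattering, the absorbed gluon has the helicity $h$ of the
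emitted photon.

Place the quark at the origin and the antiquark at $\bm b$, with
$\check b=be^{i\theta}$. The photon wave function is
\begin{equation}
\int\frac{d^2\bm k}{(2\pi)^2}\,\frac{e^{i\bm k\cdot\bm b}}{\check k}
=\frac{i}{2\pi\check b}.
\end{equation}
We multiply it by a profile $\rho(b)=1+O(b^\eta)$. Our graphs have $\rho=1$,
but keeping $\rho$ shows which results are insensitive to a change of this wave
function at large distance. By gauge covariance, a pair created in the
pure-gauge field carries the transverse link
\begin{equation}
W(\bm b)=\mathrm P\exp\Big(ig\int_{\bm b}^{\bm 0}dx^\mu A_\mu\Big)
\Big|_{x^-=-\infty}=1+ig\,\bm b\cdot\bm A(-\infty,\bm 0)+\dots
\end{equation}
This link sums all Glauber exchanges. The projection onto the pion gives
$e^{-iz\bm p\cdot\bm b}\phi(z,b)$. Charge conjugation maps $\tr[A_hW]$ to
$-\tr[A_hW^\dagger]$. With the sign $(-1)^3$ of a three-vertex chain, we find
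\begin{equation}
J_h^G(z)=-\frac{\xi s}{g^2}\sqrt{2\bar\alpha}\,\mathcal H_h
\int d^2\bm b\;e^{-iz\bm p\cdot\bm b}\,\phi(z,b)\,
\frac{i\rho(b)}{2\pi\check b}\;
\frac12\langle N'|\tr\big[gA_h(0)\,(W-W^\dagger)\big]|N\rangle .
\label{eq:JG0}
\end{equation}

Since $W$ is invariant under translations in $x^-$, we may replace $A_h(0)$ by
$iG_h(0)/r^+$. In the gauge \eqref{eq:gauge}, $W$ equals the closed Wilson loop
\begin{equation}
\U(\bm b)=[0,-\infty]_{\bm 0}\,[\bm 0,\bm b]_{-\infty}\,
[-\infty,\infty]_{\bm b}\,[\bm b,\bm 0]_{\infty}\,[\infty,0]_{\bm 0},
\end{equation}
whose sides run alternately along $x^-$ and in the transverse plane. The
subscript gives the coordinate that is held fixed. We are led to the
gauge-invariant correlator
\begin{equation}
S_h(\bm b)=\frac{-i\,\chi(b)\,\rho(b)}{\sqrt2\,\pi gP^+\,\check b}\,
\langle N'|\tr\big[G_h(0)\,\big(\U(\bm b)-\U^\dagger(\bm b)\big)\big]|N\rangle .
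\label{eq:S}
\end{equation}
It depends on $\xi$, $\bm\Delta$ and the nucleon helicities, but not on $s$ or
$\alpha$. Equation~\eqref{eq:JG0} becomes
\begin{equation}
J_h^G(z)=\frac{i\kappa_h(0)\,\phi'(0)}{2\alpha}\;p_T^2\,z\,\tilde S_h(z\bm p),
\qquad
\tilde S_h(\bm k)=\int d^2\bm b\;e^{-i\bm k\cdot\bm b}\,S_h(\bm b).
\label{eq:JG}
\end{equation}

\subsection{Overlap with the collinear region}

At small $b$, we use $\bm A(-\infty)=-\int dx^-\bm G$ to obtain
\begin{equation}
\U-\U^\dagger\to\sqrt2\,ig\int dx^-\,
\big[\check b\,G_-(x^-)+\check b^*G_+(x^-)\big].
\end{equation}
Comparison with Eq.~\eqref{eq:GPD} gives
\begin{equation}
S_h(\bm b)\to F_{-,h}(0)+e^{-2i\theta}F_{+,h}(0)\qquad(b\to0).
\label{eq:smallb}
\end{equation}
For $\bm k$ along $\bm p$, the Fourier transform of $e^{-2i\theta}$ is
$-4\pi/k^2$. Hence, for $\lambda\ll z\ll1$,
\begin{equation}
J_h^G(z)\to-\frac{2\pi i\,\kappa_h(0)}{\alpha}\,F_{+,h}(0)\,\frac{\phi'(0)}{z}.
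\end{equation}
This is the singular term of Eq.~\eqref{eq:split}, with the same sign and
normalization for both values of $h$. The two sides come from separate
calculations, so the agreement checks both.

The first term of Eq.~\eqref{eq:smallb} transforms into $\delta^2(\bm k)$. It is
invisible at any $z\gg\lambda$, and hence to the collinear calculation. We show
next that it nevertheless contributes at leading power.

\section{The finite amplitude}
\label{sec:sum}

Choose $\lambda\ll\delta\ll1$, and insert
$1=(1-e^{-z/\delta})+e^{-z/\delta}$ in Eq.~\eqref{eq:norm}. In the first term we
use $J^C_h$, with an error $O((\lambda/\delta)^\eta)$. In the second we use
$J^G_h$, with an error $O(\delta^\eta)$. Both errors vanish as $\lambda\to0$ if,
for instance, $\delta=\sqrt\lambda$.

By Eq.~\eqref{eq:split}, the collinear part is
\begin{equation}
\T^C_h=\T_h^{\rm reg}-\frac{2\pi i\,\kappa_h(0)}{\alpha}F_{+,h}(0)
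\big[m_\phi+\phi'(0)(\gamma_E-\ln\delta)\big],\qquad
m_\phi=\int_0^1dz\left[\frac{\phi(z)}{z^2\bar z}-\frac{\phi'(0)}z\right].
\label{eq:TC}
\end{equation}

For the Glauber part, we subtract the limit \eqref{eq:smallb} inside an
arbitrary radius $b_0$ and expand the remainder in harmonics:
\begin{equation}
S_h(\bm b)=\big[F_{-,h}(0)+e^{-2i\theta}F_{+,h}(0)\big]\Theta(b_0-b)
+\sum_nR_{h,n}(b)\,e^{in\theta}.
\label{eq:R}
\end{equation}
The precise form of assumption (iii) is
\begin{equation}
\sum_n(1+|n|)\int_0^\infty\frac{db}b\,|R_{h,n}(b)|<\infty .
\label{eq:cond}
\end{equation}
Decay at large $b$ is natural even for $\chi=\rho=1$, since $\U$ is unitary and
Eq.~\eqref{eq:S} contains a factor $1/\check b$. We define
\begin{equation}
\W_h(\mu)=\sum_{n\neq0}(-i)^{|n|}\,|n|\int_0^\infty\frac{db}b\,R_{h,n}(b),
\qquad b_0=\frac{2e^{1/2-\gamma_E}}{\mu}.
\label{eq:W}
\end{equation}
Appendix~\ref{app:int} shows that, as $\delta p_T\to\infty$,
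\begin{equation}
\T_h^G=\frac{i\pi\kappa_h(0)\,\phi'(0)}{\alpha}
\Big\{F_{-,h}(0)-F_{+,h}(0)\Big[\ln\frac{\delta^2p_T^2}{\mu^2}-2\gamma_E\Big]
+\W_h(\mu)\Big\}.
\label{eq:TG}
\end{equation}

The dependence on $\delta$ cancels between Eqs.~\eqref{eq:TC} and
\eqref{eq:TG}. Up to terms that vanish as $\lambda\to0$, we obtain our main
result:
\begin{equation}
\boxed{\begin{aligned}
\T_h&=\T_h^{\rm reg}+\frac{i\pi\kappa_h(0)}{\alpha}
\big[\phi'(0)\,X_h-2m_\phi\,F_{+,h}(0)\big],\\[3pt]
X_h&=F_{-,h}(0)-F_{+,h}(0)\ln\frac{p_T^2}{\mu^2}+\W_h(\mu).
\end{aligned}}
\label{eq:main}
\end{equation}
Every term is finite. The result is independent of $\mu$, because
Eq.~\eqref{eq:W} implies $d\W_h/d\ln\mu^2=-F_{+,h}(0)$.

The only input beyond the GPDs and the DA is $\W_h$. At fixed $\xi$, $t$,
azimuth and nucleon helicities, it is a single complex number. Once it is known
at one value of $(s,\alpha)$, Eq.~\eqref{eq:main} gives the amplitude at all
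other values in terms of collinear distributions. In particular, the $\alpha$
dependence, which carries the information on the $x$ dependence of the GPDs, is
predicted.

For the asymptotic DA $\phi=6z\bar z$, one has $m_\phi=0$, $\phi'(0)=6$, and
\begin{equation}
\T_h^{\rm reg}=6\int dy\,
\frac{\kappa_h(y)\,F_{+,h}(y)}{(y+i\epsilon)(\bar y-i\epsilon)}\;
\frac{\ln(y+i\epsilon)-\ln(-\alpha\bar y+i\epsilon)}{y+\alpha\bar y}.
\end{equation}

\section{A sum rule for photon helicity flip}
\label{sec:flip}

Rotate the $\pi^0\gamma$ plane by an angle $\psi$ about the beam, together with
the polarization vectors attached to it. Keep the nucleon states fixed. Then
$\check b\to e^{-i\psi}\check b$ and $G_h\to e^{-ih\psi}G_h$, so that
\begin{equation}
F_{h_1,h_2}\propto e^{-i(h_1+h_2)\psi},\qquad
R_{h,n}\propto e^{i(n+1-h)\psi}.
\end{equation}
Now take $h=+$ and average over $\psi$. Every term containing $F_{+,+}$ drops
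out, including $\T_+^{\rm reg}$. So does $\W_+$, because the harmonic $n=0$ is
absent from Eq.~\eqref{eq:W}. Only $F_{-,+}(0)$ is left:
\begin{equation}
\boxed{\int_0^{2\pi}\frac{d\psi}{2\pi}\,\T_+
=\frac{i\pi\,\phi'(0)}{2\alpha}\,\big[F^g+\tilde F^g\big](\xi,\xi,t).}
\label{eq:sumrule}
\end{equation}
This holds for any fixed $t$ and any nucleon helicities. If $\bm\Delta=0$ and
the nucleon helicity is conserved, rotational invariance makes the average
unnecessary.

The amplitude \eqref{eq:sumrule} comes entirely from $z\sim\lambda$. Yet it is
independent of $\chi$, of $\rho$, of the transverse momentum of the gluons and
of multiple Glauber exchange. The reason is that the pion supplies the measure
$z\,dz\,d\psi=d^2\bm k/p_T^2$, with $\bm k=z\bm p$. The integral over all
$\bm k$ sets $b=0$. A finite term supported where the naive integrand is
singular is reminiscent of the axial anomaly \cite{Dolgov}.

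The quark GPDs do not add to the flip amplitude at this order. That channel has
no Glauber pinch \cite{NSSW}, so its collinear coefficient is the complete
answer. With all momenta outgoing, a flip means two photons of equal helicity.
For positive helicity, such a tree amplitude is the four-quark amplitude times a
factor proportional to
\begin{equation}
\sum_{{\rm lines}\ j}e_j\,
\frac{\langle q_j\bar q_j\rangle}
{\langle q_j\gamma\rangle\langle\gamma\bar q_j\rangle}
\end{equation}
for each photon \cite{ManganoParke}. In our process the two lines have equal
charge and join the directions $p$ and $r$ in opposite senses, so the sum is
zero. This is the selection rule known from $\gamma\gamma\to\pi^0\pi^0$
\cite{BL}.

At $\bm\Delta=0$, gluon transversity also vanishes, since the nucleon cannot
absorb two units of helicity. Leading-order collinear factorization would then
imply photon helicity conservation, and hence no asymmetry for a linearly
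polarized beam. Equation~\eqref{eq:sumrule} violates this conservation law at
leading power, by a calculable amount. The violation is not parametrically
small: for an unpolarized gluon GPD, its ratio to the logarithmic term of $\T_-$
is $-\bar\alpha/\ln(p_T^2/\mu^2)$.

\section{Explicit examples}
\label{sec:examples}

\subsection{Two-gluon exchange}

Take $\chi=\rho=1$, $\bm\Delta=0$ and conserved nucleon helicity, and keep $W$
to first order in the field. Then $\bm A(-\infty)$ is a gradient, so its Fourier
mode $\bm l$ points along $\bm l$. Rotational invariance leaves one unintegrated
distribution $f_h(l)$ for each $h$, with $\int d^2\bm l\,f_h=F_{-h,h}(0)$.
Integrating along the link gives
\begin{equation}
S_h=e^{i(h-1)\theta}\int d^2\bm l\,f_h(l)\int_0^1d\tau\,
\big[{\rm J}_0-{\rm J}_2\big](\tau lb)
=e^{i(h-1)\theta}\int d^2\bm l\,f_h(l)\,\frac{2{\rm J}_1(lb)}{lb},
\end{equation}
where ${\rm J}_n$ are Bessel functions. For $\bm k$ along $\bm p$, the Fourier
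transforms are
\begin{equation}
\tilde S_-=-\frac{4\pi}{k^2}\int d^2\bm l\,f_-(l)\,\Theta(k-l),\qquad
\tilde S_+=4\pi\int d^2\bm l\,\frac{f_+(l)}{l^2}\,\Theta(l-k).
\end{equation}
We can insert these directly in Eq.~\eqref{eq:JG}, without using
App.~\ref{app:int}. The result is
\begin{equation}
X_-=-\int d^2\bm l\,f_-(l)\ln\frac{p_T^2}{l^2},\qquad
X_+=\int d^2\bm l\,f_+(l)=F_{-,+}(0).
\end{equation}
The second equation confirms the sum rule. The first shows that the divergence
is cut off at $z=l/p_T$. It also shows that $\W_-$ is new information. The
rescaling $f(l)\to c^{-2}f(l/c)$ leaves the GPD unchanged, but shifts $X_-$ by
$F_{+,-}(0)\ln c^2$.

\subsection{A virtual photon}

Let the incoming transverse photon have virtuality $Q_\gamma^2\ll s$. Only the
splitting changes. The antiquark carries a fraction $\bar\alpha z$ of $q^-$, so
\begin{equation}
\frac1{\check k}\to\frac{\check k^*}{k^2+M^2},\qquad
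M^2=\bar\alpha zQ_\gamma^2=\omega\,zp_T,\qquad
\omega=\frac{\bar\alpha Q_\gamma^2}{p_T}.
\end{equation}
The relevant scale is therefore $\omega$ and not $Q_\gamma$. If
$\omega\ll\Lambda$, then $M\ll\Lambda$ in the Glauber region, and
Eq.~\eqref{eq:main} is unchanged. This is so even when $Q_\gamma\gg\Lambda$.

If $\omega\gg\Lambda$, the pair is small and Eq.~\eqref{eq:smallb} applies
throughout. The factors $\check b$ and $\check b^*$ from the Wilson loop act as
derivatives on the photon wave function, at fixed $M$:
\begin{equation}
\tilde S_h=4\pi\left[F_{-,h}(0)\frac{\partial}{\partial\check k^*}
+F_{+,h}(0)\frac{\partial}{\partial\check k}\right]\frac{\check k^*}{k^2+M^2}
=4\pi\,\frac{\omega F_{-,h}(0)-kF_{+,h}(0)}{k\,(k+\omega)^2}
\qquad(\check k=k=zp_T).
\end{equation}
For $\delta p_T\gg\omega$ we need two integrals,
\begin{equation}
\int_0^\infty\frac{\omega\,dk}{(k+\omega)^2}=1,\qquad
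\int_0^\infty\frac{k\,dk\;e^{-k/\delta p_T}}{(k+\omega)^2}
\to\ln\frac{\delta p_T}\omega-\gamma_E-1 .
\end{equation}
The first line of Eq.~\eqref{eq:main} then holds with
\begin{equation}
X_h=2F_{-,h}(0)-2F_{+,h}(0)\Big[\ln\frac{\alpha s}{Q_\gamma^2}-1\Big],
\qquad \Lambda p_T\ll Q_\gamma^2\ll s .
\label{eq:virtual}
\end{equation}

No new input appears here. This agrees with the absence of a pinch for a hard
virtual photon \cite{NSSW}, and it locates the threshold at
$Q_\gamma^2\sim\Lambda p_T$. However, the averaged flip amplitude is
\emph{twice} that of Eq.~\eqref{eq:sumrule}. The sum rule does not apply because
the photon profile now depends on $z$. If one computed the virtual-photon
amplitude in collinear factorization and then let $Q_\gamma^2\to0$, one would
obtain a finite but incorrect value for this amplitude in photoproduction.

\section{Conclusions}
\label{sec:concl}

We have evaluated the Glauber region that breaks collinear factorization in
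$\pi^0\gamma$ photoproduction. It is the product of a Compton amplitude and a
transform of the Wilson-loop correlator \eqref{eq:S}. Adding it to the collinear
region gives the finite amplitude \eqref{eq:main}. The breakdown costs one
constant per helicity amplitude at fixed nucleon kinematics and azimuth, while
the dependence on the hard variables remains predicted.

The same region flips the photon helicity, with the strength given by
Eq.~\eqref{eq:sumrule}. The corresponding collinear coefficient is zero.
Convergence of a collinear convolution is therefore not a sufficient test of its
validity.

Our calculation omits radiation from the quark line, higher Fock states of the
photon and the pion, and their chirality-violating components. At the soft scale
these need not be numerically small, and we have not shown that
Eqs.~\eqref{eq:main} and \eqref{eq:sumrule} survive their inclusion. Nor does
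this order fix the scale at which $\phi'(0)$ and the GPDs are to be evaluated.
The one-loop renormalization of Eq.~\eqref{eq:JG} is the natural next step.

\appendix

\section{Tree amplitudes}
\label{app:tree}

\subsection{Conventions}

We set $s=1$. For positive-energy null vectors we use
$\langle ij\rangle=i^1j^2-i^2j^1$ and $[ij]=-\langle ij\rangle^*$, so that
$\langle ij\rangle[ji]=2\,i\cdot j$. The external spinors can be taken real:
\begin{equation}
|q\rangle=(1,0),\qquad |r\rangle=(0,1),\qquad
|q'\rangle=(\sqrt\alpha,\sqrt{\bar\alpha}),\qquad
|p\rangle=(\sqrt{\bar\alpha},-\sqrt\alpha).
\end{equation}
We write $w_i=\langle pi\rangle=[ip]$. Thus $w_q=\sqrt\alpha$,
$w_r=\sqrt{\bar\alpha}$ and $w_{q'}=1$.

Within this appendix, the helicity of an individual boson is counted as
outgoing. With reference vector $\ell$,
\begin{equation}
\slashed\varepsilon_i^{\,+}
=\sqrt2\,\frac{|i]\langle\ell|+|\ell\rangle[i|}{\langle\ell i\rangle},\qquad
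\slashed\varepsilon_i^{\,-}
=\sqrt2\,\frac{|i\rangle[\ell|+|\ell]\langle i|}{[i\ell]} .
\end{equation}
The vectors of the main text are $\varepsilon_\pm=\varepsilon_r^{\mp}$ with
$\ell=q$. The outgoing momentum $k_i$ of a boson is $x_i$ times $q$, $q'$ or
$r$. Here $x_i=-1$ for the incoming photon, $x_i=1$ for the outgoing photon, and
$x_i=-y,-\bar y$ for the two gluons $g_y,g_{\bar y}$.

\subsection{Collinear amplitude}

The two gluons form a color singlet, so the 24 graphs are Abelian. Their sum is
\begin{equation}
\mathcal A=\sum_{\rm orderings}\langle p|\,\slashed\varepsilon_1\,
\mathsf S(\bar zp+k_1)\,\slashed\varepsilon_2\,\mathsf S(\bar zp+k_1+k_2)\,
\slashed\varepsilon_3\,\mathsf S(-zp-k_4)\,\slashed\varepsilon_4\,|p].
\end{equation}
For $0<z<1$, poles at $y=0$ or $\bar y=0$ come only from the outer propagators.
They have the form $1/(y-i\epsilon)$ or $1/(\bar y-i\epsilon)$, as in
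Eq.~\eqref{eq:AA}. We may therefore cancel factors of $y$ and $\bar y$, and
change reference vectors, without ambiguity.

Choose $\ell=p$ for all bosons. A graph then vanishes unless boson 1 has
negative and boson 4 positive helicity. In that case
\begin{equation}
\langle p|\slashed\varepsilon_1^{\,-}\,\mathsf S(\bar zp+k_1)
=-\frac{\sqrt2\,\langle1|}{\bar z\,w_1},\qquad
\mathsf S(-zp-k_4)\,\slashed\varepsilon_4^{\,+}|p]=\frac{\sqrt2\,|4]}{z\,w_4}.
\end{equation}
If boson 2 has negative helicity, the graph is $\langle12\rangle$ times a factor
symmetric under $1\leftrightarrow2$, and it cancels in the sum. If boson 3 has
positive helicity, the same happens through $[34]$. Only the pattern $(-,+,-,+)$
survives. In particular, $\mathcal A=0$ unless two bosons of each helicity are
present. This proves that $F^g$ and $\tilde F^g$ are absent from the collinear
flip amplitude.

Each of the four surviving graphs equals
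\begin{equation}
-\frac4{z\bar z}\;
\frac{\bar z+x_1\langle12\rangle\langle13\rangle/(w_2w_3)}
{(\bar zp+k_1+k_2)^2+i\epsilon}.
\label{eq:graph}
\end{equation}
For $h=-$, the bosons of negative helicity are $q'$ and $g_y$. The second
fraction in Eq.~\eqref{eq:graph} takes the following values.
\begin{center}
\begin{tabular}{c|c|c}
$(1,2,3,4)$ & numerator & denominator\\ \hline
$(q',q,g_y,g_{\bar y})$ & $-z$ & $-z\bar\alpha$\\
$(g_y,g_{\bar y},q',q)$ & $\bar z$ & $-\bar z\bar\alpha$\\
$(q',g_{\bar y},g_y,q)$ & $\bar z+\alpha/\bar\alpha$ & $D(y,z)$\\
$(g_y,q,q',g_{\bar y})$ & $\bar z-y$ & $D(y,\bar z)$
\end{tabular}
\end{center}
The first two rows cancel. For $h=+$, bosons 1 and 3 are the gluons, so
$\langle13\rangle=0$ and every numerator is $\bar z$. Restoring $s$, and with
$D\to D+i\epsilon$ understood,
\begin{align}
\mathcal A_-&=-\frac4{s\,z\bar z}
\left[\frac{\bar z+\alpha/\bar\alpha}{D(y,z)}
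+\frac{\bar z-y}{D(y,\bar z)}\right],\\
\mathcal A_+&=-\frac4{s\,z}
\left[\frac1{D(y,z)}+\frac1{D(y,\bar z)}+(y\leftrightarrow\bar y)\right].
\end{align}

The contraction with Eq.~\eqref{eq:AA} carries a factor $1/2$ for identical
fields. It is compensated by the two assignments of gluon helicities for $h=-$,
and by the $y\leftrightarrow\bar y$ terms for $h=+$. After multiplication by the
DA and integration over $y$, the terms with $D(y,\bar z)$ are integrable in $z$.
Reflecting $z\to\bar z$ in them gives Eq.~\eqref{eq:JC}.

As a check, we symmetrize $\bar\alpha\kappa_-(y)/D(y,z)$ in $y$ and in $z$. With
$Y=y\bar y$ and $Z=z\bar z$, the sum of the four terms is
\begin{equation}
(1-\alpha^2)\,
\frac{(1+\alpha^2)ZY(1-2Y)-\alpha\,[\,2Y^2(1-2Z)+Z(1-4Y)\,]}
{D(y,z)\,D(y,\bar z)\,D(\bar y,z)\,D(\bar y,\bar z)} .
\end{equation}
Since $x^2-\xi^2=-4\xi^2Y$, the numerator is $1/(8\xi^4)$ times the polynomial in
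the unpolarized amplitude in App.~A of Ref.~\cite{NSSW}.\footnote{The comparison
uses our positive $\alpha$. Two of the four denominators printed there then
differ from ours by the sign of $\alpha$. Our signs follow from the propagator
momenta above, and they respect the $x\to-x$ symmetry stated in that reference.}

\subsection{Splitting and Compton amplitudes}

An on-shell antiquark with $k^-/q^-=u=\bar\alpha z$ has the spinor
$|k\rangle=(\sqrt u,-\check k/\sqrt u)$. At $k=zp$ this equals
$\sqrt z\,|p\rangle$, so we divide by $\sqrt z$ to match the normalization of
$\mathcal A$. In the light-front gauge $\ell=r$, and up to relative corrections
$O(z)$,
\begin{equation}
\frac1{\sqrt z}\,\mathsf S(q-k)\,\slashed\varepsilon_q^{\,+}|k]
=\frac{\sqrt2\,|q]}{\sqrt z\,\langle kq\rangle}
=\frac{\sqrt{2\bar\alpha}}{\check k}\,|q].
\end{equation}
The opposite photon helicity gives
$\sqrt2\,|k]\,[rk]/(\sqrt z\,[qr][qk])$, which is smaller by $O(z)$. By charge
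conjugation and parity, this is also the suppression at $z\to1$ used in
Sec.~\ref{sec:pc}.

For the Compton amplitude, take $\ell=p$ for positive and $\ell=q$ for negative
helicity. Equal helicities give zero. For opposite helicities one graph
survives:
\begin{equation}
\mathcal H=\langle p|\slashed\varepsilon_1^{\,-}\,\mathsf S(p+k_1)\,
\slashed\varepsilon_2^{\,+}|q]=\frac{2\langle q2\rangle}{w_2}.
\end{equation}
For $h=-$, boson 2 is the gluon and $\mathcal H_-=2/\sqrt{\bar\alpha}$. For
$h=+$, it is the outgoing photon and $\mathcal H_+=2\sqrt{\bar\alpha}$.

\section{The Glauber integral}
\label{app:int}

Set $k=zp_T$ and $a=1/(\delta p_T)$. Extending the $z$ integral to infinity
introduces an exponentially small error. Equation~\eqref{eq:JG} then gives
\begin{equation}
\T^G_h=\frac{i\pi\kappa_h(0)\phi'(0)}{\alpha}\,I,\qquad
I=\frac1{2\pi}\int_0^\infty k\,dk\;e^{-ak}\,\tilde S_h(k\bm p/p_T).
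\end{equation}
A term $\sigma(b)e^{in\theta}$ of $S_h$ contributes
$(-i)^{|n|}\int_0^\infty b\,db\,\sigma(b)K_{|n|}$ to $I$, where
\begin{equation}
K_n=\int_0^\infty k\,dk\;e^{-ak}\,{\rm J}_n(kb)
=\frac{a+n\varrho}{\varrho^3}\Big(\frac b{a+\varrho}\Big)^{n},\qquad
\varrho=\sqrt{a^2+b^2}.
\end{equation}
We have $0\le K_n\le(1+n)/b^2$, and $K_n\to n/b^2$ as $a\to0$. By
Eq.~\eqref{eq:cond} and dominated convergence, the remainder in
Eq.~\eqref{eq:R} contributes $\W_h$ in the limit. In particular, its $n=0$
harmonic contributes nothing.

For the two subtracted terms we use $K_0=a/\varrho^3$ and
$K_2=(2/b^2)(1-a/\varrho)-K_0$. With $\varrho_0=\sqrt{a^2+b_0^2}$,
\begin{align}
\int_0^{b_0}b\,db\,K_0&=1-\frac a{\varrho_0}\;\to\;1,\\
\int_0^{b_0}b\,db\,K_2&=2\ln\frac{a+\varrho_0}{2a}-1+\frac a{\varrho_0}
\;\to\;2\ln\frac{b_0}{2a}-1=\ln\frac{\delta^2p_T^2}{\mu^2}-2\gamma_E .
\end{align}
The second integral comes with the factor $(-i)^2=-1$. Adding the three
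contributions gives Eq.~\eqref{eq:TG}.

\begin{thebibliography}{99}

\bibitem{GammaMeson} R.~Boussarie, B.~Pire, L.~Szymanowski and S.~Wallon, JHEP
\textbf{02} (2017) 054; G.~Duplan\v{c}i\'c, K.~Passek-Kumeri\v{c}ki, B.~Pire,
L.~Szymanowski and S.~Wallon, JHEP \textbf{11} (2018) 179.

\bibitem{QiuYu} J.-W.~Qiu and Z.~Yu, JHEP \textbf{08} (2022) 103; Phys.\ Rev.\ D
\textbf{107} (2023) 014007; arXiv:2305.15397.

\bibitem{NSSW} S.~Nabeebaccus, J.~Sch\"onleber, L.~Szymanowski and S.~Wallon,
arXiv:2311.09146.

\bibitem{NSSWletter} S.~Nabeebaccus, J.~Sch\"onleber, L.~Szymanowski and
S.~Wallon, arXiv:2409.16067.

\bibitem{Crnkovic} N.~Crnkovi\'c, G.~Duplan\v{c}i\'c, S.~Nabeebaccus,
K.~Passek-K., B.~Pire, L.~Szymanowski and S.~Wallon, arXiv:2511.19720.

\bibitem{Dimeson} S.~Nabeebaccus, D.~Perez, L.~Szymanowski and S.~Wallon,
arXiv:2605.03880.

\bibitem{Review} Y.~Guo, X.~Ji, Y.~Ji and J.~Zhang, arXiv:2609.19544.

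\bibitem{Braun} V.~M.~Braun, D.~Yu.~Ivanov, A.~Sch\"afer and L.~Szymanowski,
Nucl.\ Phys.\ B \textbf{638} (2002) 111, arXiv:hep-ph/0204191.

\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys.\ Rev.\ D
\textbf{3} (1971) 1382.

\bibitem{BJY} A.~V.~Belitsky, X.~Ji and F.~Yuan, Nucl.\ Phys.\ B \textbf{656}
(2003) 165.

\bibitem{Dominguez} F.~Dominguez, C.~Marquet, B.-W.~Xiao and F.~Yuan, Phys.\
Rev.\ D \textbf{83} (2011) 105005, arXiv:1101.0715.

\bibitem{BMT} R.~Boussarie and Y.~Mehtar-Tani, arXiv:2006.14569;
arXiv:2309.16576.

\bibitem{Liu} Z.~L.~Liu and M.~Neubert, JHEP \textbf{04} (2020) 033.

\bibitem{BaierGrozin} V.~N.~Baier and A.~G.~Grozin, Z.\ Phys.\ C \textbf{29}
(1985) 161; G.~W.~Atkinson, J.~Sucher and K.~Tsokos, Phys.\ Lett.\ B
\textbf{137} (1984) 407.

\bibitem{Diehl} M.~Diehl, Phys.\ Rept.\ \textbf{388} (2003) 41.

\bibitem{Musk} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}
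(Noordhoff, Groningen, 1953).

\bibitem{Dolgov} A.~D.~Dolgov and V.~I.~Zakharov, Nucl.\ Phys.\ B \textbf{27}
(1971) 525.

\bibitem{ManganoParke} M.~L.~Mangano and S.~J.~Parke, Phys.\ Rept.\ \textbf{200}
(1991) 301.

\bibitem{BL} S.~J.~Brodsky and G.~P.~Lepage, Phys.\ Rev.\ D \textbf{24} (1981)
1808.

\end{thebibliography}

\end{document}
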